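\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thmCite}{Theorem}
\renewcommand{\thethmCite}{\Alph{thmCite}}
\theoremstyle{remark}
\newtheorem{openq}[defn]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{The Willmore Infimum in Regular Homotopy Classes\\ of Surfaces in Four-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

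\begin{document}
\maketitle

\begin{abstract}
Marques and Neves asked for the infimum of the Willmore energy in a given regular homotopy class of closed surfaces, and whether it is attained. We compute this infimum in $\R^4$ for every class that contains no embedding. It equals $\max\{8\pi,\,2\pi(\chi+\abs{\nu})\}$, where $\chi$ is the Euler characteristic and $\nu$ the normal Euler number. The formula also holds for all classes with $\chi+\abs{\nu}\geq4$, and for these we determine exactly when a minimizer exists. In particular, every orientable surface of positive genus has regular homotopy classes without a minimizer. The proof replaces double points by small minimal necks, after turning the two sheets independently of each other at arbitrarily small cost.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{The Willmore Energy in Four-Space}
Throughout, $\Sigma$ is a closed connected surface with Euler characteristic $\chi$. We write $\chi=2-2g$ if $\Sigma$ is orientable and $\chi=2-h$ if it is not. Let $f:\Sigma\to\R^4$ be a smooth immersion with second fundamental form $A$ and mean curvature vector $H=\frac12\operatorname{tr}A$. Its Willmore energy is
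\[
W(f):=\int_\Sigma\abs{H}^2\,d\mu .
\]
For an orthonormal tangent frame $e_1,e_2$, put $n_1:=\frac12(A(e_1,e_1)-A(e_2,e_2))$ and $n_2:=A(e_1,e_2)$. The Gauss curvature and the normal curvature are
\[
K=\abs{H}^2-\abs{n_1}^2-\abs{n_2}^2,\qquad K^\perp=2\det(e_1,e_2,n_1,n_2).
\]
Neither depends on the frame or on an orientation of $\Sigma$. The \textit{normal Euler number} of $f$ is
\[
\nu(f):=\frac1{2\pi}\int_\Sigma K^\perp\,d\mu .
\]
Both $W$ and $\abs{\nu}$ are M\"obius invariant, and a reflection of $\R^4$ reverses the sign of $\nu$.

Section~\ref{sec_problem} describes the problem and what was known about it. The answer is Theorem~\ref{thm_inf}, which is proved in Section~\ref{sec_handles}. Minimizers are the subject of Theorem~\ref{thm_min}, which is proved in Section~\ref{sec_minimizers}. The cases that we leave open are listed in Section~\ref{sec_remaining}.

\subsection{The Willmore Problem in a Regular Homotopy Class}\label{sec_problem}
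The topology of immersed surfaces in $\R^4$ is classical.

\begin{thmCite}[\cite{Whitney41,Whitney44,Hirsch,Massey}]\label{thm_top}
The map $f\mapsto\nu(f)$ is a bijection from the regular homotopy classes of immersions $\Sigma\to\R^4$ onto the even integers. The class $\nu$ contains an embedding if and only if
\begin{enumerate}[label=\roman*)]
\item $\nu=0$, for orientable $\Sigma$,
\item $\nu\equiv2\chi \pmod 4$ and $\abs{\nu}\leq4-2\chi$, for nonorientable $\Sigma$.
\end{enumerate}
If $\Sigma$ is orientable and $f$ has only transverse double points, then $\abs{\nu(f)}$ is twice the absolute value of their signed count.
\end{thmCite}

For even $\nu$ we set
\[
\beta(\Sigma,\nu):=\inf\{W(f)\mid f:\Sigma\to\R^4\text{ immersion},\ \nu(f)=\nu\},\qquad D:=\chi+\abs{\nu}.
\]
Kusner began the study of such infima in $\R^3$ \cite{Kusner}. Marques and Neves \cite[Section~4]{MN} asked for their values in $\R^3$ and $\R^4$, and whether they are attained (see also the introduction of \cite{BHM}).

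Two lower bounds are available. The first is Wintgen's inequality \cite{Wintgen}. From $\abs{K^\perp}\leq\abs{n_1}^2+\abs{n_2}^2$ we get $\abs{H}^2\geq K+\abs{K^\perp}$, and integration gives
\begin{equation}\label{eq_Wintgen}
\beta(\Sigma,\nu)\geq2\pi D .
\end{equation}
The second is the Li--Yau inequality, which we use together with its remainder term.

\begin{thmCite}[\cite{LY}, see also \cite{Kusner,BK}]\label{thm_LY}
Suppose that $y\in\R^4$ has exactly $n$ preimages under $f$, and let $X:=(f-y)/\abs{f-y}^2$ on $\Sigma\setminus f^{-1}(y)$. Then $W(f)=4\pi n+W(X)\geq4\pi n$.
\end{thmCite}

Therefore
\begin{equation}\label{eq_LY}
\beta(\Sigma,\nu)\geq8\pi\quad\text{if the class $\nu$ contains no embedding.}
\end{equation}

For orientable $\Sigma$ and $\nu=0$ a minimizer exists by work of Simon \cite{Simon} and Bauer and Kuwert \cite{BK}. Karpukhin, Kusner, McGrath and Stern \cite{KKMS} recently embedded every nonorientable surface with energy below $8\pi$. As they explain, this yields a minimizer of each topological type when the class is not prescribed. Bernstein and Ketover \cite{BeKe} and Carlotto, Li and Wang \cite{CLW} showed that the Veronese surface, of energy $6\pi$, minimizes $W$ among all surfaces with $\nu\neq0$.

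Less is known about individual classes. Friedrich \cite{Friedrich} characterized the surfaces with $W=2\pi D$ as twistor projections of algebraic curves. This gives $\beta$ whenever a suitable curve exists, for example for all spheres. For Klein bottles, Breuning, Hirsch and M\"ader-Baumdicker \cite{BHM} found a minimizer with $\nu=0$, and Hirsch and M\"ader-Baumdicker \cite{HM} found minimizers of energy $8\pi$ with $\nu=\pm4$. Lamm and Sch\"atzle \cite{LS} proved that no torus with a double point has energy $8\pi$. They also approached this value in every conformal class of tori by regularizing branched double covers of the sphere. To our knowledge, $\beta$ has not been determined in higher genus for the classes that contain no twistor projection. For orientable $\Sigma$ these include all $\nu$ with $0<\abs{\nu}<2g+1+\sqrt{8g+1}$, by \eqref{eq_genus} below.

\subsection{Main Results}
We show that \eqref{eq_Wintgen} and \eqref{eq_LY} are the only obstructions.

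\begin{theorem}\label{thm_inf}
Every closed connected surface $\Sigma$ and every even integer $\nu$ satisfy
\begin{equation}\label{eq_upper}
\beta(\Sigma,\nu)\leq\max\{8\pi,\ 2\pi(\chi+\abs{\nu})\}.
\end{equation}
Equality holds if the class $\nu$ contains no embedding, and also if $\chi+\abs{\nu}\geq4$.
\end{theorem}

For an orientable surface this covers every class but one:
\[
\beta(\Sigma,\nu)=
\begin{cases}
8\pi&\text{if }2\leq\abs{\nu}\leq2g+2,\\
2\pi(2-2g+\abs{\nu})&\text{if }\abs{\nu}\geq2g+2.
\end{cases}
\]

The method resembles that of M\"ader-Baumdicker and Seidel \cite{MBS}, who study spheres in $\R^3$. They cut a surface along a catenoid neck, move the two sides independently, and use scale invariance to reattach them with small loss of energy. They then match the resulting upper bounds with multiple points that are forced by topology. Both steps have counterparts here. In our construction the independent motion of the sheets is parametrized by the logarithm of the distance to the neck instead of by time, so that a path of surfaces becomes a single surface.

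That a tangent plane can turn across many scales with little curvature is well known. It appears in the examples of Toro \cite{Toro} and in the analysis of degenerating Willmore surfaces \cite{LYZ}. Welding surfaces along flattened ends goes back to Kusner \cite{Kusner}.

\subsection{Existence of Minimizers}
An end of a minimal surface $X$ is \textit{planar} if, in a conformal coordinate $\zeta$ centred at the puncture, $X(\zeta)-L(1/\bar\zeta)$ extends smoothly across $\zeta=0$ for some conformal linear injection $L:\C\to\R^4$.

\begin{theorem}\label{thm_min}
\begin{enumerate}[label=(\alph*)]
\item\label{min_a} Let $D\geq4$. Then $\beta(\Sigma,\nu)$ is attained if and only if
\begin{equation}\label{eq_genus}
g\leq\frac{(D-2)(D-4)}8\quad(\Sigma\text{ orientable}),\qquad
h\leq1+\frac{(D-2)^2}4\quad(\Sigma\text{ nonorientable}).
\end{equation}
\item\label{min_b} Let $D\leq3$ and suppose that the class $\nu$ contains no embedding. Its minimizers are exactly those of its members that are inversions of complete minimal surfaces with two planar ends. There is no minimizer if $D=3$. For orientable $\Sigma$ there is no minimizer, except possibly when $\abs{\nu}=2$ and $g\geq2$. For $\Sigma=\RP^2$ and $\nu=0$ there is one.
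\end{enumerate}
\end{theorem}

The curve theory behind \ref{min_a} is classical. It says nothing about minimizers, however, until Theorem~\ref{thm_inf} has excluded that the infimum lies strictly above $2\pi D$. The nonexistence for tori in \ref{min_b} is contained in \cite{LS}; see also \cite{Lee}.

\subsection{Sublevel Sets and Surfaces of Low Genus}
\begin{cor}\label{cor_sublevel}
For $\omega>8\pi$, the set of immersions $f:\Sigma\to\R^4$ with $W(f)<\omega$ meets exactly those regular homotopy classes for which $\abs{\nu}<\frac{\omega}{2\pi}-\chi$.
\end{cor}
\begin{proof}
The condition is necessary by \eqref{eq_Wintgen} and sufficient by \eqref{eq_upper}.
\end{proof}

For an orientable surface, the number of classes met by this set thus jumps from $1$ to $2g+3$ as $\omega$ passes $8\pi$. The next table collects the results in low genus, including the known cases. The entry for $\RP^2$ with $\abs{\nu}=2$ is the Veronese surface.

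\begin{center}
\begin{tabular}{llll}
\toprule
$\Sigma$ & $\abs{\nu}$ & $\beta(\Sigma,\nu)$ & attained\\
\midrule
projective plane & $0$ & $8\pi$ & yes\\
 & $\geq2$ & $2\pi(1+\abs{\nu})$ & yes\\
torus & $2,\,4$ & $8\pi$ & no\\
 & $\geq6$ & $2\pi\abs{\nu}$ & yes\\
Klein bottle & $2$ & $8\pi$ & not decided here\\
 & $\geq4$ & $2\pi\abs{\nu}$ & yes\\
orientable, $g=2$ & $2$ & $8\pi$ & not decided here\\
 & $4,\,6$ & $8\pi$ & no\\
 & $8$ & $12\pi$ & no\\
 & $\geq10$ & $2\pi(\abs{\nu}-2)$ & yes\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The Remaining Classes}\label{sec_remaining}
Theorem~\ref{thm_inf} does not give the value of $\beta$ in the finitely many classes of $\Sigma$ that contain an embedding and have $D\leq3$. For orientable $\Sigma$ this is the class $\nu=0$, where the problem is the classical one of Willmore.

\begin{openq}
Let $\Sigma$ be nonorientable, $\nu\equiv2\chi\pmod4$ and $D\leq3$. For which of these classes is $\beta(\Sigma,\nu)<8\pi$?
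\end{openq}

In the classes without embeddings we know the infimum, but we do not decide its attainment in two families. One consists of the orientable classes with $\abs{\nu}=2$ and $g\geq2$, the other of the nonorientable classes with $D\leq2$ and $h\geq2$. Theorem~\ref{thm_min}~\ref{min_b} reduces both to the existence of minimal surfaces with two planar ends. The orientable case of that question was raised by Lee \cite{Lee}.

\section{Attaching Handles at Double Points}\label{sec_handles}
This section contains the proof of Theorem~\ref{thm_inf}. We begin with an outline.

Near a double point, an immersion looks like two planes through the origin. From far away, so does a minimal surface with two ends. We would like to replace the double point by a small copy of such a surface, since this adds a handle and no energy. The catenoid leaves $\nu$ unchanged, whereas the conic $\{zw=1\}\subset\C^2$ and its mirror image change it by $\pm2$.

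The difficulty is that the planes do not match. The ends of the catenoid are parallel, those of the conic are complex lines, and the sheets at a given double point need not be in either position. We therefore turn each sheet separately while the radius decreases. If the turn is spread over an interval of length $T$ in $\log r$, its cost is $O(1/T)$. The sheets are allowed to cross on the way, and we make them do so. This leaves a new double point at which the operation can be repeated. All classes are then reached from spheres and projective planes.

\subsection{Notation}
We use the integral formulas for $W$ and $\nu$ also on noncompact surfaces, where $\nu$ need not be an integer. Both are additive and scale invariant. Their integrands are controlled by
\begin{equation}\label{eq_A}
\abs{H}^2+\abs{K^\perp}\leq\tfrac12\abs{A}^2 .
\end{equation}
Let $\mathcal V$ be the space of real-linear isometric embeddings $L:\C\to\R^4$. This is the Stiefel manifold of orthonormal $2$-frames in $\R^4$, which is connected. For $L\in\mathcal V$ and an integer $m\geq1$, the map
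\[
P_{L,m}:\R\times\S^1\to\R^4,\qquad P_{L,m}(t,\varphi):=e^tL(e^{im\varphi})
\]
is an $m$-fold cover of a punctured plane.

\subsection{Gluing along Rotating Necks}
\begin{defn}
A \textit{piece} is an immersion $f:M\setminus Z\to\R^4$ with $\int\abs{A}^2d\mu<\infty$, where $M$ is a closed connected surface and $Z\subset M$ is finite. A point $p\in Z$ is a \textit{tip of multiplicity $m$ at $y\in\R^4$} if a punctured disk around $p$ has coordinates $(t,\varphi)\in(-\infty,t_0]\times\S^1$ in which, for some $L\in\mathcal V$,
\begin{equation}\label{eq_asymp}
e^{-t}\,\partial^\alpha\bigl(f-y-P_{L,m}\bigr)\to0\qquad\text{for }\abs{\alpha}\leq2,
\end{equation}
uniformly in $\varphi$ as $t\to-\infty$. It is an \textit{end of multiplicity $m$} if there are coordinates in $[t_0,\infty)\times\S^1$ in which \eqref{eq_asymp} holds with $y=0$ as $t\to\infty$.
\end{defn}

By Taylor's theorem, deleting a point from an immersed surface creates a tip of multiplicity one.

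\begin{lem}\label{lem_flat}
Let $p$ be a tip or an end of a piece $f$, and let $\eps>0$. One can modify $f$ in an arbitrarily small neighbourhood of $p$ so that $f=y+P_{L,m}$ near $p$, while $W$ and $\nu$ change by less than $\eps$.
\end{lem}
\begin{proof}
Let $p$ be an end. Fix a smooth function $\eta$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$, and set
\[
f_T:=P_{L,m}+\eta(t-T)\,(f-P_{L,m}).
\]
By \eqref{eq_asymp}, the maps $e^{-T}f_T(T+t,\varphi)$ converge to $P_{L,m}$ in $C^2([0,1]\times\S^1)$ as $T\to\infty$. Hence $f_T$ is an immersion for large $T$, and the integral of $\abs{A}^2$ over $\{t\geq T\}$ tends to zero for $f_T$. It also tends to zero for $f$, because $f$ is a piece. The claim follows from \eqref{eq_A}. For a tip, apply the same argument to $f-y$ with the cutoff $\eta(-t-T)$.
\end{proof}

\begin{lem}\label{lem_neck}
Let $L_0,L_1\in\mathcal V$ and $m\geq1$. For all large $T$ there is an immersion $N:\R\times\S^1\to\R^4$ that equals $P_{L_0,m}$ for $t\leq0$, equals $P_{L_1,m}$ for $t\geq T$, and satisfies
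\[
\int\abs{A}^2d\mu\leq\frac CT,
\]
where $C$ does not depend on $T$.
\end{lem}
\begin{proof}
Choose a smooth path $L:\R\to\mathcal V$ that equals $L_0$ on $(-\infty,0]$ and $L_1$ on $[1,\infty)$. Define
\[
N(t,\varphi):=e^tL(t/T)(e^{im\varphi}).
\]
Write $w=e^{im\varphi}$ and evaluate $L,L',L''$ at $t/T$. Then
\begin{align*}
N_t&=e^t\bigl(L+\tfrac1TL'\bigr)w,& N_\varphi&=me^tL(iw),\\
N_{tt}&=e^t\bigl(L+\tfrac2TL'+\tfrac1{T^2}L''\bigr)w,& N_{t\varphi}&=me^t\bigl(L+\tfrac1TL'\bigr)(iw),& N_{\varphi\varphi}&=-m^2e^tLw .
\end{align*}
The induced metric is $e^{2t}(dt^2+m^2d\varphi^2+O(1/T))$, so $N$ is an immersion for large $T$. Its tangent plane differs from $L(\C)$ by $O(1/T)$. Each second derivative lies in $L(\C)$ up to an error $O(e^t/T)$, so its normal component is $O(e^t/T)$. It follows that $\abs{A}^2d\mu\leq C'T^{-2}\,dt\,d\varphi$. Since $A$ vanishes outside $[0,T]\times\S^1$, this proves the estimate.
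\end{proof}

\begin{prop}\label{prop_glue}
Let $f$ be a piece on $M$ with tips $p_1,\dots,p_k$ at a common point $y$, of multiplicities $m_1,\dots,m_k$. Let $X:B\setminus\{q_1,\dots,q_k\}\to\R^4$ be a piece with ends of the same multiplicities. Form a closed surface $M'$ by deleting disks around the $p_i$ and the $q_i$ and identifying the $i$-th boundary circles, each pair in either of the two directions.

For every $\eps>0$ there is a piece $F$ on $M'$ whose punctures are the remaining punctures of $f$, which agrees with $f$ near them, and which satisfies
\[
\abs{W(F)-W(f)-W(X)}<\eps,\qquad\abs{\nu(F)-\nu(f)-\nu(X)}<\eps .
\]
If $m_1+\dots+m_k\geq2$, then $F$ can be chosen to have a double point.
\end{prop}
\begin{proof}
We may assume $y=0$.

\underline{Step 1:} Flatten the tips and the ends.\\
By Lemma~\ref{lem_flat} we can arrange, with a total change of less than $\eps/2$ in $W$ and in $\nu$, that for some $T_1>0$
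\[
f=P_{L_i,m_i}\ \text{ on }\{t\leq-T_1\}\text{ near }p_i,\qquad X=P_{L_i',m_i}\ \text{ on }\{t\geq T_1\}\text{ near }q_i .
\]
The second equation keeps its form if we replace $\varphi$ by $-\varphi$ and $L_i'$ by $z\mapsto L_i'(\bar z)$. We may therefore assume that equating the coordinates $\varphi$ gives the prescribed identifications.

\underline{Step 2:} Turn each sheet separately.\\
We have $P_{L,m}(t+c,\varphi)=e^cP_{L,m}(t,\varphi)$. A neck from Lemma~\ref{lem_neck} can thus be moved to any interval of length $T$ by shifting $t$ and rescaling. Fix $L_*\in\mathcal V$ and join two such necks, one from $L_i'$ to $L_*$ and one from $L_*$ to $L_i$. We obtain immersions $N_i:\R\times\S^1\to\R^4$ with
\[
N_i=\begin{cases}
P_{L_i',m_i}&\text{for }t\leq-T_2,\\
P_{L_*,m_i}&\text{for }t=t_*,\\
P_{L_i,m_i}&\text{for }t\geq-T_1-1,
\end{cases}
\]
where $t_*:=-T_1-1-T$ and $T_2:=T_1+1+2T$. We take $T$ so large that the $N_i$ together contribute less than $\eps/2$ to $\int\abs{A}^2d\mu$.

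\underline{Step 3:} Shrink $X$ and assemble the parts.\\
Let $c:=T_1+T_2+1$, and use $t-c$ as the new coordinate $t$ on each end of $X$. Then $e^{-c}X=P_{L_i',m_i}$ for $t\geq-T_2-1$. Let $F$ consist of three parts: the map $f$ with the regions $\{t<-T_1\}$ near the $p_i$ removed, the necks $N_i$ on $[-T_2-1,-T_1]\times\S^1$, and the map $e^{-c}X$ with the regions $\{t>-T_2-1\}$ removed. Before the removal, adjacent parts agree on collars of the common circles, so $F$ is a smooth immersion. The removed regions are flat. The two estimates now follow from Steps~1 and~2 and from \eqref{eq_A}.

Finally, the circles $\{t=t_*\}$ of the necks together cover one round circle $m_1+\dots+m_k$ times. This gives the double point.
\end{proof}

The pieces $X$ that we insert are the following minimal surfaces. Their invariants are computed in Appendix~\ref{sec_appendix}. The Möbius band is due to de Oliveira \cite{Oliveira}.

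\begin{lem}\label{lem_models}
The following are pieces with $W=0$. Their mirror images have the opposite value of $\nu$.
\begin{center}
\begin{tabular}{lllr}
\toprule
 & $B$ & multiplicities of the ends & $\nu$\\
\midrule
catenoid & $\S^2$ & $1,1$ & $0$\\
conic & $\S^2$ & $1,1$ & $2$\\
parabola & $\S^2$ & $2$ & $1$\\
M\"obius band & $\RP^2$ & $2$ & $-1$\\
\bottomrule
\end{tabular}
\end{center}
\end{lem}

\subsection{The Infimum}
\begin{prop}\label{prop_handle}
Let $f:\Sigma\to\R^4$ be an immersion with a double point, and let $\Sigma'$ be the connected sum of $\Sigma$ with a torus or with a Klein bottle. For all $\delta\in\{-2,0,2\}$ and $\eps>0$ there is an immersion $f':\Sigma'\to\R^4$ with a double point such that
\[
\nu(f')=\nu(f)+\delta,\qquad W(f')<W(f)+\eps .
\]
\end{prop}
\begin{proof}
Delete two preimages of the double point. They become tips of multiplicity one. Apply Proposition~\ref{prop_glue}, taking for $X$ the catenoid, the conic or its mirror image according to the value of $\delta$. This attaches a tube to $\Sigma$, and the directions of the identifications determine which connected sum results. For $\eps<1$ the estimate for $\nu$ is an equality, because $\nu(f')$ and $\nu(f)+\delta$ are integers.
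\end{proof}

Projective planes require a separate starting point.

\begin{lem}\label{lem_RP2}
For $\nu_0\in\{0,2\}$ and $\eps>0$ there is an immersion $f:\RP^2\to\R^4$ with a double point, $\nu(f)=\nu_0$ and $W(f)<8\pi+\eps$.
\end{lem}
\begin{proof}
Compose $z\mapsto z^2$ with the inverse stereographic projection onto a round sphere in $\R^3\subset\R^4$. This is a piece on $\S^2$ with $W=8\pi$ and $\nu=0$, and it has tips of multiplicity two at $z=0$ and $z=\infty$. Use Proposition~\ref{prop_glue} to insert the parabola at one tip. Then insert the M\"obius band (for $\nu_0=0$) or its mirror image (for $\nu_0=2$) at the other. The result is an immersed projective plane with a double point. Its energy is arbitrarily close to $8\pi$. Its normal Euler number is an integer arbitrarily close to $1\mp1$, and hence equals $\nu_0$.
\end{proof}

The proof below also uses Proposition~\ref{prop_twistor} for spheres and projective planes. That proposition does not depend on the present section.

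\begin{proof}[Proof of Theorem~\ref{thm_inf}]
The statements about equality follow from \eqref{eq_upper} together with \eqref{eq_Wintgen} and \eqref{eq_LY}. To prove \eqref{eq_upper}, we may assume $\nu\geq0$ after a reflection.

Let $\Sigma_0:=\S^2$ if $\chi$ is even and $\Sigma_0:=\RP^2$ if $\chi$ is odd, and write $\chi=\chi(\Sigma_0)-2k$. Then $\Sigma$ is the connected sum of $\Sigma_0$ with $k$ tori or Klein bottles. By $k$ applications of Proposition~\ref{prop_handle}, every immersion $f_0:\Sigma_0\to\R^4$ with a double point satisfies
\begin{equation}\label{eq_iterate}
\abs{\nu-\nu(f_0)}\leq2k\quad\Longrightarrow\quad\beta(\Sigma,\nu)\leq W(f_0).
\end{equation}

\underline{Case 1:} $D\geq4$.\\
Put $\nu_0:=\nu-2k=D-\chi(\Sigma_0)$. Proposition~\ref{prop_twistor} provides $f_0:\Sigma_0\to\R^4$ with $\nu(f_0)=\nu_0$ and $W(f_0)=2\pi D$. For the sphere we have $\nu_0\geq2$. For the projective plane $D$ is odd, so $\nu_0\geq4$. In both cases $f_0$ has a double point by Theorem~\ref{thm_top}, and \eqref{eq_iterate} gives $\beta(\Sigma,\nu)\leq2\pi D$.

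\underline{Case 2:} $D\leq3$ and $\chi$ is even.\\
Then $0\leq\nu\leq2k$. If $k=0$, the round sphere proves the bound. Otherwise $\abs{\nu-2}\leq2k$, and we take for $f_0$ the sphere with $\nu(f_0)=2$ and $W(f_0)=8\pi$ from Case~1.

\underline{Case 3:} $D\leq3$ and $\chi$ is odd.\\
Then $0\leq\nu\leq2k+2$. We take $f_0$ from Lemma~\ref{lem_RP2} with $\nu_0=\min\{\nu,2\}$ and let $\eps\to0$.
\end{proof}

\section{Minimizers}\label{sec_minimizers}
By Theorem~\ref{thm_inf}, a minimizer in one of the classes under consideration realizes equality in Wintgen's inequality or in the Li--Yau inequality. We treat the two cases in turn.

\subsection{Equality in Wintgen's Inequality}
Let $j$ be the antiholomorphic involution of $\CP^3$ given by
\[
j[x_0:x_1:x_2:x_3]:=[-\bar x_1:\bar x_0:-\bar x_3:\bar x_2].
\]
It has no fixed points and no invariant planes. Its invariant lines are the fibres of the twistor fibration $\tau:\CP^3\to\S^4=\R^4\cup\{\infty\}$. We identify $\S^4$ with $\R^4\cup\{\infty\}$ using the orientation for which the following holds.

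\begin{thmCite}[\cite{Friedrich,ES}]\label{thm_twistor}
An immersion $f:M\to\R^4$ of a closed oriented surface satisfies $\abs{H}^2=K+K^\perp$ if and only if $f=\tau\circ\psi$ for a map $\psi:M\to\CP^3$ that is holomorphic for some complex structure inducing the orientation. The map $\psi$ is unique, and it is replaced by $j\circ\psi$ when the orientation of $M$ is reversed. Moreover,
\[
2\deg\psi=\chi(M)+\nu(f).
\]
\end{thmCite}

For holomorphic $\psi$, the projection $\tau\circ\psi$ is an immersion exactly when $\psi$ is an immersion and none of its tangent lines is a fibre. If the projection passes through $\infty$, we move it by an orientation-preserving M\"obius transformation.

\begin{prop}\label{prop_twistor}
Let $\nu>0$ be even and $D=\chi+\nu\geq3$. There is an immersion $f:\Sigma\to\R^4$ with $\nu(f)=\nu$ and $W(f)=2\pi D$ if and only if \eqref{eq_genus} holds.
\end{prop}
\begin{proof}
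The function $\abs{H}^2-K-K^\perp$ is nonnegative, and its integral is $W(f)-2\pi D$. By Theorem~\ref{thm_twistor}, the immersions in question are therefore the immersed projections of the following curves.
\begin{itemize}
\item For orientable $\Sigma$: holomorphic maps $\psi:M=\Sigma\to\CP^3$ of degree $d=D/2$.
\item For nonorientable $\Sigma$: holomorphic maps $\psi:M\to\CP^3$ of degree $d=D$ with $\psi\circ\sigma=j\circ\psi$. Here $M$ is the orientation cover, of genus $h-1$, and $\sigma$ is its deck transformation.
\end{itemize}

\underline{Step 1:} Condition \eqref{eq_genus} is necessary.\\
Let $C=\psi(M)$ have degree $d'$ and geometric genus $\gamma'$, and let $\gamma$ be the genus of $M$. The map $\psi$ factors through a covering of degree $d/d'$ onto the normalization of $C$. This covering is unramified because $\psi$ is an immersion, so
\[
\gamma-1=\frac d{d'}(\gamma'-1).
\]
Every irreducible curve satisfies $\gamma'-1\leq d'(d'-3)/2$. Hence $\gamma-1\leq d(d-3)/2$, which is \eqref{eq_genus} in the orientable case.

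In the nonorientable case $C$ is $j$-invariant. If it were contained in a plane $\Pi$, it would be the invariant line $\Pi\cap j\Pi$, and $f$ would be constant. So $C$ spans $\CP^3$, and Castelnuovo's bound \cite[Chapter~III]{ACGH} gives $\gamma'\leq(d'-2)^2/4$, that is, $\gamma'-1\leq d'(d'-4)/4$. We conclude that $h-2\leq D(D-4)/4$, which is again \eqref{eq_genus}.

\underline{Step 2:} Condition \eqref{eq_genus} is sufficient for orientable $\Sigma$.\\
It reads $g\leq(d-1)(d-2)/2$. By Severi \cite{Severi}, there is then an irreducible nodal plane curve of degree $d$ and geometric genus $g$. A plane $\Pi\subset\CP^3$ contains only one fibre, namely $\Pi\cap j\Pi$. Place the curve in $\Pi$ so that it is nowhere tangent to this line, and let $\psi$ be its normalization.

\underline{Step 3:} A reducible curve for nonorientable $\Sigma$.\\
Let $Q\cong\CP^1\times\CP^1$ be the quadric of the points $[t_0s_0:t_0s_1:t_1s_0:t_1s_1]$. In affine coordinates, $j$ acts on $Q$ by $(s,t)\mapsto(-1/\bar s,\bar t)$. A fibre that is tangent to $Q$ at $x$ also meets $Q$ at $jx\neq x$, so it lies in $Q$. It is then one of the lines $\{t=t_*\}$ with $t_*\in\RP^1$. We thus need a $j$-invariant nodal curve in $Q$ whose normalization is connected of genus $h-1$, and which is smooth and transverse to the lines $\{t=\mathrm{const}\}$ along $\{t\in\RP^1\}$.

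Write $D=a+b$ with $a\geq2$ even and $\abs{a-b}\leq2$. Checking the residues of $D$ modulo $4$ shows that $(a-1)(b-1)$ is the largest integer that is at most $(D-2)^2/4$ and congruent to $D+1$ modulo $2$. Since $h-1\equiv D+1\pmod 2$, condition \eqref{eq_genus} gives
\[
h-1\leq(a-1)(b-1),\qquad h-1\equiv(a-1)(b-1)\pmod2 .
\]

If $D$ is even, let $C_0$ be the union of $a$ lines $\{s=\mathrm{const}\}$ and $b$ lines $\{t=\mathrm{const}\}$, chosen in generic $j$-conjugate pairs. If $D$ is odd, take only $a-2$ and $b-1$ such lines and add the $j$-invariant twisted cubic $\Gamma:=\{t=s-1/s\}$. In both cases $C_0$ is a $j$-invariant nodal curve with smooth rational components. Its equation $F_0$ has degree $a$ in $s$ and degree $b$ in $t$. Its dual graph therefore has first Betti number $(a-1)(b-1)$. The nodes and the lines $\{t=\mathrm{const}\}$ of $C_0$ avoid $\{t\in\RP^1\}$, and $t|_\Gamma$ is ramified only over $\pm2i$. Hence $C_0$ has the required transversality.

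Next we choose a $j$-invariant set $S$ of nodes which, as a set of edges, forms a connected spanning subgraph with first Betti number $h-1$. If $D$ is even, we start from the quadrilateral formed by one conjugate pair of lines of each kind. We attach every other pair of lines to it by a conjugate pair of nodes, and obtain Betti number $1$. If $D$ is odd, we attach every pair of lines to $\Gamma$ in the same way and obtain a tree. The remaining nodes come in conjugate pairs, and adding one pair raises the Betti number by $2$. So the value $h-1$ is reached.

\underline{Step 4:} Smooth the nodes in $S$.\\
This is Brusotti's argument \cite{Brusotti}. Let $E:=H^0(Q,\mathcal O(C_0))$, and let $\rho:\tilde C_0\to C_0$ be the normalization. By adjunction, the sheaf of sections of $\mathcal O(C_0)|_{C_0}$ that vanish at all nodes is $\rho_*(K_{\tilde C_0}\otimes\rho^*K_Q^{-1})$. This line bundle has degree at least $0$ on each of the rational components, so its first cohomology vanishes. Together with $H^1(Q,\mathcal O_Q)=0$, this shows that elements of $E$ can take arbitrary values at the nodes.

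Since $a$ is even, $j$ induces an antilinear involution $F\mapsto F^*$ of $E$, and we may normalize $F_0^*=F_0$. Choose one node from each conjugate pair. The real space $E_\R:=\{F\mid F^*=F\}$ takes arbitrary values at the chosen nodes: prescribe these values and the value $0$ at the conjugate nodes, and pass to $F+F^*$.

For $F$ close to $F_0$, let $c_x(F)$ be the critical value of $F$ near the node $x$, in a local trivialization. The curve $\{F=0\}$ has a node near $x$ if $c_x(F)=0$ and is smooth there otherwise. The differential of $c_x$ at $F_0$ is evaluation at $x$. The functions $c_x$ for the chosen nodes therefore form a submersion on $E_\R$ near $F_0$. Consequently there are $j$-invariant curves $C$ arbitrarily close to $C_0$ in which exactly the nodes of $S$ are smoothed.

The normalization $\psi:M\to C$ is connected and has genus $h-1$. The involution $j$ lifts to an antiholomorphic involution $\sigma$ of $M$ without fixed points, so $M/\sigma\cong\Sigma$. Transversality along the compact set $\{t\in\RP^1\}$ is an open condition, and hence $\tau\circ\psi$ is an immersion. Finally, $\deg\psi=a+b=D$.
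\end{proof}

\subsection{Equality in the Li--Yau Inequality}
We need the curvature integrals of minimal surfaces in $\R^4=\C^2$.

\begin{thmCite}[\cite{CO,HO}]\label{thm_HO}
Let $M$ be a closed Riemann surface, and let $X=(u,v):M\setminus Z\to\C^2$ be a complete conformal minimal immersion whose differential $\partial X$ is meromorphic on $M$, with poles of order $m_i+1$ at the points of $Z$. The Gauss map has two meromorphic components, which are $\partial v/\partial u$ and $\partial\bar v/\partial u$ if $\partial u\not\equiv0$. Their degrees $d_1,d_2$ satisfy
\[
-\frac1{2\pi}\int K\,d\mu=d_1+d_2=\sum_i(m_i+1)-\chi(M),\qquad\nu(X)=d_1-d_2 .
\]
\end{thmCite}

\begin{proof}[Proof of Theorem~\ref{thm_min}]
Part~\ref{min_a} follows from Theorem~\ref{thm_inf} and Proposition~\ref{prop_twistor}, after a reflection if $\nu<0$. In part~\ref{min_b} we have $\beta(\Sigma,\nu)=8\pi$.

\underline{Step 1:} Minimizers are inverted minimal surfaces.\\
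Let $f$ be a minimizer. It has a double point, which we move to the origin. By Theorem~\ref{thm_LY}, $f^{-1}(0)$ consists of exactly two points $p,q$, and $X:=f/\abs{f}^2$ is minimal. In a suitable conformal coordinate at $p$ we have $f(\zeta)=L\zeta+O(\abs{\zeta}^2)$ with $L\in\mathcal V$. Thus $X(\zeta)-L(1/\bar\zeta)$ is bounded and harmonic, and it extends smoothly. The same holds at $q$, so both ends are planar.

Conversely, let $X$ be minimal with two planar ends, translated so that it misses the origin. At an end we can write $X=L(1/\bar\zeta)+Y$ with $L\in\mathcal V$ and $Y$ smooth. Then
\[
\frac X{\abs{X}^2}=\frac{L\zeta+\abs{\zeta}^2Y}{1+2\langle L\zeta,Y\rangle+\abs{\zeta}^2\abs{Y}^2}
\]
is a smooth immersion near $\zeta=0$. The inverted surface is therefore a closed immersion, and its energy is $8\pi$ by Theorem~\ref{thm_LY}.

The form $K^\perp d\mu$ depends only on the trace-free part of $A$, so it merely changes sign under the inversion. In particular, $\abs{\nu(X)}=\abs{\nu(f)}$.

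\underline{Step 2:} There is no minimizer if $D=3$, or if $D=2$ and $\Sigma$ is orientable.\\
Let $M=\Sigma$ and $n=1$ in the orientable case. Otherwise let $M$ be the orientation cover and $n=2$. On $M$, Theorem~\ref{thm_HO} gives $d_1+d_2=n(4-\chi)$ and $\abs{d_1-d_2}=n\abs{\nu}$. Hence
\[
\min\{d_1,d_2\}=\frac n2(4-D),
\]
which equals $1$ in both cases. A Riemann surface with a meromorphic function of degree one is a sphere. So either $\Sigma=\S^2$ and $\nu=0$, or $\Sigma=\RP^2$ and $\abs{\nu}=2$. These classes contain embeddings, contrary to our assumption. This step covers the torus with $\abs{\nu}=2$.

\underline{Step 3:} An orientable minimizer has $\abs{\nu}=2$.\\
Suppose that a vector $w\neq0$ is normal to $f$ at both $p$ and $q$. Then $\langle X,w\rangle$ is a bounded harmonic function on $\Sigma\setminus\{p,q\}$ and hence constant. So $X$ lies in a hyperplane, which forces $K^\perp=0$ and $\nu=0$. This is excluded, and the double point at the origin is therefore transverse.

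Suppose that $X$ has a double point $x_0$. Its area ratio in balls around $x_0$ is at least $2$ at small radii and tends to $2$ at infinity. By the monotonicity formula, $X-x_0$ is everywhere tangent to $X$. Differentiating this gives $A(X-x_0,\cdot)=0$, and $H=0$ then implies $A=0$. This contradicts $\int K\,d\mu=2\pi(\chi-4)<0$. Hence $f$ has a single double point, and $\abs{\nu}=2$ by Theorem~\ref{thm_top}.

An orientable class with $\abs{\nu}=2$ and $D\leq3$ has $g\geq1$, and Step~2 excludes $g=1$. The minimizer for $\RP^2$ is provided by Step~1 and Lemma~\ref{lem_twoEnds}.
\end{proof}

\appendix
\section{Appendix}\label{sec_appendix}
A map $(u,v)$ into $\C^2$ with harmonic components is a conformal minimal immersion if $\partial u\,\partial\bar u+\partial v\,\partial\bar v=0$ and its differential has no zeros. Below, $\sigma(z):=-1/\bar z$ is the antipodal map.

\begin{proof}[Proof of Lemma~\ref{lem_models}]
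The four surfaces and their Gauss maps are as follows.
\begin{center}
\begin{tabular}{llllc}
\toprule
 & $(u,v)$ & $\partial v/\partial u$ & $\partial\bar v/\partial u$ & $(d_1,d_2)$\\
\midrule
catenoid & $(z+1/\bar z,\ 2\log\abs{z})$ & $1/z$ & $1/z$ & $(1,1)$\\
conic & $(z,\ 1/z)$ & $-1/z^2$ & $0$ & $(2,0)$\\
parabola & $(z,\ z^2)$ & $2z$ & $0$ & $(1,0)$\\
M\"obius band & $\bigl(z-1/\bar z,\ \tfrac12(z^2+1/\bar z^2)\bigr)$ & $z$ & $-1/z^3$ & $(1,3)$\\
\bottomrule
\end{tabular}
\end{center}
The parabola is defined on $\C$ and the others on $\C\setminus\{0\}$. In each case $\partial u=dz$, and $\partial\bar u/\partial u$ is minus the product of the two listed functions. So all four maps are conformal minimal immersions. The last one is invariant under $\sigma$ and descends to the punctured projective plane.

Theorem~\ref{thm_HO} gives $\int\abs{A}^2d\mu=-2\int K\,d\mu<\infty$ and the stated values of $\nu$. For the M\"obius band, $d_1-d_2=-2$ has to be halved on the quotient.

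It remains to check \eqref{eq_asymp}. For the catenoid and the conic, substitute $z^{\pm1}=e^{t+i\varphi}$ at the two ends. The remainders and their derivatives are $O(t)$ and $O(e^{-t})$, respectively. For the parabola substitute $z=e^{t/2+i\varphi}$, and for the M\"obius band $z=\sqrt2\,e^{t/2+i\varphi}$. In both cases the leading term is $(0,e^{t+2i\varphi})$, and the remainder and its derivatives are $O(e^{t/2})$.
\end{proof}

\begin{lem}\label{lem_twoEnds}
There is a complete minimal immersion $X$ of the twice punctured projective plane into $\R^4$ with two planar ends and $\nu(X)=0$.
\end{lem}
\begin{proof}
On $\C\setminus\{0,\pm1\}$, let
\[
w:=\frac{z-1}{z+1},\qquad u:=z-\frac1{\bar z},\qquad v:=w-\frac1{\bar w},
\]
and define
\[
X:=\Bigl(\operatorname{Im}u,\ \operatorname{Im}v,\ \operatorname{Re}u-\tfrac12\operatorname{Re}v,\ \tfrac{\sqrt3}2\operatorname{Re}v\Bigr).
\]
Since $w\circ\sigma=-1/\bar w$, the harmonic map $X$ is invariant under $\sigma$. With $\partial=\partial/\partial z$ we have
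\[
\partial u=1,\qquad\partial\bar u=\frac1{z^2},\qquad\partial v=\frac2{(z+1)^2},\qquad\partial\bar v=\frac2{(z-1)^2},
\]
and therefore
\[
\sum_{i=1}^4(\partial X_i)^2=\partial u\,\partial\bar u+\partial v\,\partial\bar v-\partial(\operatorname{Re}u)\,\partial(\operatorname{Re}v)
=\frac1{z^2}+\frac4{(z^2-1)^2}-\frac{(z^2+1)^2}{z^2(z^2-1)^2}=0 .
\]
Thus $X$ is conformal. It is an immersion because $u$ is a linear function of $X$ and $\partial u\neq0$. At each of the points $0,\infty,\pm1$ it has a simple pole without logarithmic term, and conformality makes the polar part conformal. These four ends are planar, and $\sigma$ identifies them in pairs.

Finally, $u(-z)=-u(z)$ and $v(-z)=-\overline{v(z)}$. Hence $X(-z)=RX(z)$ with $R=\operatorname{diag}(-1,1,-1,-1)$. As $\det R=-1$, it follows that $\nu(X)=-\nu(X)=0$.
\end{proof}

\phantomsection\end{document}
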